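\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bd}{\operatorname{B}}
\newcommand{\Kp}{\operatorname{K}}
\newcommand{\Ad}{\operatorname{L}}
\newcommand{\Mult}{\operatorname{M}}
\newcommand{\cmod}{\operatorname{CM}}
\newcommand{\ccomod}{\operatorname{CC}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
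\newcommand{\cN}{\mathcal{N}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dual}{\vee}

\begin{document}

\title{Descent of Hilbert $C^*$-modules along arbitrary correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $C^*$-correspondence from $A$ to $B$. Crisp identified Hilbert $C^*$-modules over $A$ with comodules over $F^\star\otimes^{\h}_A F$, assuming that $A$ acts faithfully by compact operators and that a weak expectation exists. We dispense with both compactness and the weak expectation. With comodules defined through their matrix coefficients, the equivalence holds whenever $F$ determines the strict topology on bounded subsets of $A$. For countably generated $F$ this condition is also necessary, and even when it fails, every countably generated comodule descends to the strict closure of $A$. Counterexamples show that none of these countability assumptions can be omitted. We apply the results to maps of locally compact spaces, to the field of GNS representations, and to Fourier algebras.
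\end{abstract}

\maketitle

\section{Introduction}

A map of spaces $N\to M$ satisfies \emph{descent} if objects over $M$ amount to the same thing as objects over $N$ carrying gluing data over $N\times_M N$ (\cite{Grothendieck}; see \cite{JT} for the topological theory). Proper surjections form one standard class of such maps. Open surjections, such as open covers and universal coverings, form another, and they are seldom proper. This paper gives a descent theorem for Hilbert $C^*$-modules that accommodates both classes, under a hypothesis that is necessary as well as sufficient.

A $C^*$-correspondence ${}_AF_B$ defines a functor
\[
\cF:\cmod(A)\to\cmod(B),\qquad X\mapsto X\otimes_A F
\]
between categories of Hilbert $C^*$-modules. The descent problem for $\cF$ was formulated by Crisp \cite{Crisp}. He showed that if $A$ acts on $F$ by compact operators, then the Haagerup tensor product $C=F^\star\otimes^{\h}_A F$ is a coalgebra, and $\cF$ lifts to a functor $\cF_C$ into the category $\ccomod(C)$ of Hilbert $C^*$-comodules. His main result \cite[Theorem 5.6]{Crisp} is that $\cF_C$ is an equivalence if, moreover, the action is faithful and there is a weak expectation $\Kp(F)\to A^{\dual\dual}$. The sequel \cite{Crisp-gluing} works this out for locally finite closed covers of the primitive ideal space. For the correspondence attached to a map $N\to M$, compactness of the action means that the map is proper.

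Without compactness the natural coaction on $Z=X\otimes_AF$ need not take values in $Z\otimes^{\h}_BC$. Its matrix coefficients
\begin{equation}\label{eq:coeff}
[x\otimes f\,|\,x'\otimes f']=f^\star\otimes\langle x|x'\rangle f'
\end{equation}
still lie in $C$, however, and the comodule axioms can be stated in terms of them. We obtain in this way a functor $\cF_C:\cmod(A)\to\ccomod(C)$ for every correspondence, which is Crisp's functor when the action is faithful and compact. Faithfulness alone does not make $\cF_C$ an equivalence: for $B=\C$ the space $C$ remembers only the von Neumann algebra $A''$. We call $F$ \emph{strictly faithful} if every bounded net $(a_i)$ in $A$ satisfies
\begin{equation}\label{eq:sf}
a_if\to0\ \text{ for all }f\in F\quad\Longrightarrow\quad a_ia\to0\ \text{ for all }a\in A.
\end{equation}
Our main result (Theorem \ref{thm:main}) is that $F$ is strictly faithful if and only if $\cF_C$ is a unitary equivalence that respects the strict topologies on morphisms. If $F$ is countably generated then the topologies can be ignored: \emph{$\cF_C$ is an equivalence if and only if $F$ is strictly faithful}. This last statement is false for general $F$ (Proposition \ref{prop:aleph}).

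Faithful actions by compact operators are strictly faithful, so one special case is that the weak expectation in Crisp's theorem is superfluous. A map of locally compact spaces gives a strictly faithful correspondence exactly when it is compact-covering, as all open surjections are. Furthermore, every $C^*$-algebra has a strictly faithful correspondence to a \emph{commutative} $C^*$-algebra.

A second result (Theorem \ref{thm:closure}) says what the comodules are when descent fails. For any countably generated $F$, the countably generated comodules all have the form $X\otimes_{\hA}F$, where $\hA$ is the strict closure of the image of $A$ in the adjointable operators on $F$.

Several earlier ideas enter here. Encoding a coproduct by the dual product on a von Neumann algebra is due to Effros and Ruan \cite{ER}, and the use of multiplier-valued coactions for noncompact actions is proposed in \cite[Section 6.2]{Crisp}, following Daws. For $B=\C$, Theorem \ref{thm:closure} belongs to Rieffel's Morita theory of von Neumann algebras \cite{Rieffel-Morita}. The principle that a $C^*$-algebra can be recovered from its representations, intertwiners and a topology goes back to Takesaki and Bichteler \cite{Takesaki,Bichteler}.

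Section \ref{sec:prelim} fixes notation, and Section \ref{sec:comod} defines comodules and the functor $\cF_C$. Descent to $\hA$ is proved in Section \ref{sec:closure}, and descent to $A$ in Section \ref{sec:main}. Section \ref{sec:examples} contains the comparison with \cite{Crisp}, followed by examples and counterexamples.

The proof in \cite{Crisp} applies Beck's theorem to an adjoint pair of tensor product functors on operator modules. The unit of that adjunction is the map $A\to\Kp(F)$, so we need a different method, and we make no claims about general operator modules. We use instead a density theorem of Kaplansky type (Proposition \ref{prop:density}): a comodule has many intertwiners with $F$ at the level of von Neumann algebras, and these can be approximated by intertwiners that respect the underlying $C^*$-modules on any given countable set. This is a relative of the commutant theorem of Haagerup and Winsl\o w for the Effros--Mar\'echal topology \cite{HW}. Its proof combines the Krein--Smulian theorem with an ultrapower and Arveson's commutant lifting \cite{Arveson}.

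\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert $C^*$-modules and representations}

See \cite{Lance} and \cite{BLM} for Hilbert $C^*$-modules and the Haagerup tensor product. Inner products are linear in the second variable. Representations, and left actions on correspondences, are nondegenerate. We write $V^\dual$ for the dual of a Banach space $V$, and $\Ad(Z,W)$ and $\Kp(Z,W)$ for the adjointable and the compact operators between Hilbert $C^*$-modules. A bounded net $(t_i)$ in $\Ad(Z,W)$ converges \emph{strictly} to $t$ if $t_i\to t$ and $t_i^*\to t^*$ pointwise in norm. A set is \emph{total} if its span is dense, and WOT means the weak operator topology.

Let $Z$ be a Hilbert $B$-module and $H$ a representation of $B$. Put $Z_H=Z\otimes_BH$. We regard $z\in Z$ as the operator $\xi\mapsto z\otimes\xi$ from $H$ to $Z_H$, so that $z^*z'=\langle z|z'\rangle$, and we regard $t\in\Ad(Z,W)$ as an operator $Z_H\to W_H$.

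Throughout, $U$ denotes a countably infinite multiple of the universal representation of $B$. We have isometric inclusions $Z\subseteq\Bd(U,Z_U)$ and $\Ad(Z,W)\subseteq\Bd(Z_U,W_U)$. An operator $x:Z_U\to W_U$ belongs to $\Ad(Z,W)$ if and only if $xZ\subseteq W$ and $x^*W\subseteq Z$.

By the imprimitivity theorem \cite{Rieffel-induced}, every representation of $\Kp(Z)$ has the form $Z_H$, and every intertwiner $Z_{H'}\to Z_H$ has the form $1\otimes v$ with $v:H'\to H$ bounded and $B$-linear. In particular $Z_U$ contains every cyclic representation of $\Kp(Z)$. This has the following standard consequences.
\begin{enumerate}
\item[(R1)] Every $\omega\in\Kp(Z)^\dual$ has the form $\langle\zeta|\,\cdot\,\eta\rangle$ with $\zeta,\eta\in Z_U$ of norm $\|\omega\|^{1/2}$. Applying this to $Z\oplus B$ shows that the WOT on $Z\subseteq\Bd(U,Z_U)$ is the weak topology of the Banach space $Z$.
\item[(R2)] The bidual $\Kp(Z)^{\dual\dual}$ is the WOT closure of $\Kp(Z)$ on $Z_U$, and equals the commutant of $1\otimes B'$. Each $x\in\Kp(Z)^{\dual\dual}$ acts on every $Z_H$, by an operator $x_H$, and $x_H(1\otimes v)=(1\otimes v)x_{H'}$ for $v$ as above.
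\end{enumerate}

\begin{lemma}\label{lem:dini}
If $y\in\Bd(U,Z_U)$ satisfies $y^*y\in B$ and $y^*Z\subseteq B$, then $y\in Z$.
\end{lemma}

\begin{proof}
Since $zw^*y\in Z$ for $z,w\in Z$, we have $\Kp(Z)y\subseteq Z$. Let $(u_\lambda)$ be an increasing approximate unit for $\Kp(Z)$. The elements $y^*(1-u_\lambda)y$ of $B$ decrease to zero pointwise on the compact quasi-state space of $B$, and hence in norm by Dini's theorem. Thus $u_\lambda y\to y$ in norm.
\end{proof}

\subsection{Some convexity}

We shall use three consequences of the Hahn--Banach theorem.
\begin{enumerate}
\item[(H1)] If $u:V\to W$ is a bounded map of Banach spaces that is bounded below, and $u(v_\lambda)$ converges weakly in $W$, then $v_\lambda$ converges weakly in $V$.
\item[(H2)] Suppose that each member of a convex cone of continuous affine real functions on a compact convex set is nonnegative somewhere. Then all are nonnegative at a common point \cite{Fan}.
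\item[(H3)] If $V$ and $W$ are subspaces of a $C^*$-algebra and $\omega\in(V\otimes^{\h}W)^\dual$, then there are states $\psi_1,\psi_2$ with $|\omega(v\otimes w)|\le\|\omega\|\,\psi_1(vv^*)^{1/2}\psi_2(w^*w)^{1/2}$ for all $v,w$ \cite{EK}.
\end{enumerate}

\section{The comodules of a correspondence}\label{sec:comod}

From now on ${}_AF_B$ is an arbitrary $C^*$-correspondence, $F^\star$ is its adjoint operator $B$-$A$ bimodule, and $C=F^\star\otimes^{\h}_AF$.

\subsection{The dual algebras}

For each representation $H$ of $B$, let $\cM_H$ be the commutant of $A$ on $F_H$. For $T\in\cM_H$ define
\[
\Phi_T:C\to\Bd(H),\qquad \Phi_T(f^\star\otimes g)=f^*Tg .
\]
The definition of the Haagerup norm gives $\|\Phi_T\|\le\|T\|$. Approximation by finite sums of elementary tensors shows that for each $c\in C$, the map $T\mapsto\Phi_T(c)$ is WOT continuous on bounded sets.

\begin{lemma}\label{lem:dual}
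Every $\omega\in C^\dual$ has the form $\langle\xi|\Phi_T(\cdot)\eta\rangle$, where $\xi,\eta$ lie in the unit ball of $U$, and $T\in\cM_U$ has $\|T\|\le\|\omega\|$.
\end{lemma}

\begin{proof}
Applying (H3) inside the linking algebra of $F$, we find $\xi,\eta$ in the unit ball of $U$ with $|\omega(f^\star\otimes g)|\le\|\omega\|\,\|f\xi\|\,\|g\eta\|$. So there is an operator $T:\overline{F\eta}\to\overline{F\xi}$, of norm at most $\|\omega\|$, with $\omega(f^\star\otimes g)=\langle f\xi|Tg\eta\rangle$. Both subspaces reduce $A$, and $T$ is $A$-linear because $\omega$ is $A$-balanced. Extend $T$ by zero.
\end{proof}

\subsection{Hilbert $C^*$-comodules}

\begin{definition}\label{def:comod}
A \emph{(Hilbert $C^*$-)comodule} over $C$ is a Hilbert $B$-module $Z$ with a map $[\,\cdot\,|\,\cdot\,]:Z\times Z\to C$ such that, for each representation $H$ of $B$, the formula
\begin{equation}\label{eq:theta}
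z^*\theta_H(T)z'=\Phi_T([z|z'])\qquad(z,z'\in Z,\ T\in\cM_H)
\end{equation}
defines a unital $*$-homomorphism $\theta_H=\theta^Z_H:\cM_H\to\Bd(Z_H)$. A \emph{morphism} of comodules is an operator $t\in\Ad(Z,W)$ with $[w|tz]=[t^*w|z]$ for all $z\in Z$ and $w\in W$. We write $\ccomod(C)$ for this category, and $\Ad_C(Z,W)$ for its morphism spaces.
\end{definition}

\begin{remarks}\label{rem:comod}
\begin{enumerate}[\rm(a)]
\item Think of $[z|z']$ as the matrix coefficient $\langle z|\delta_Z(z')\rangle$ of a coaction. That $\theta_H$ preserves units, products and adjoints expresses, respectively, the counit law, coassociativity, and the Hermitian condition. See Section \ref{subsec:compact}.
\item By Lemma \ref{lem:dual}, the coefficients are determined by $\theta_U$. Likewise $t\in\Ad(Z,W)$ is a morphism if and only if it intertwines $\theta^Z_U$ and $\theta^W_U$, and then it intertwines $\theta^Z_H$ and $\theta^W_H$ for all $H$. Thus $\ccomod(C)$ is a $C^*$-category with finite direct sums, whose morphism spaces are closed under bounded strict limits.
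\item Each $\theta_H$ is normal, being WOT continuous on bounded sets.
\item If $v,v':H'\to H$ are bounded and $B$-linear, then
\begin{equation}\label{eq:natural}
(1\otimes v)^*\,\theta_H(T)\,(1\otimes v')=\theta_{H'}\big((1\otimes v)^*T(1\otimes v')\big),
\end{equation}
as both sides have coefficients $v^*\Phi_T([z|z'])v'$. In particular $\theta_H(1\otimes v)=1\otimes v$ for $B$-linear $v:H\to H$.
\end{enumerate}
\end{remarks}

\subsection{The comparison functor}

The module $F$ is a comodule, with $[f|g]=f^\star\otimes g$ and $\theta_H=\id$. Put
\[
\hA\coloneqq\Ad_C(F,F)=\Ad(F)\cap A'',
\]
the bicommutant being taken on $F_U$. This algebra consists of the strict limits of bounded nets in the image of $A$. Indeed, if $t\in\hA$, then Kaplansky's density theorem gives a bounded net $a_\lambda\to t$ in the WOT. By (R1) we have $a_\lambda f\to tf$ and $a_\lambda^*f\to t^*f$ weakly in $F$, so suitable convex combinations converge strictly.

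Let $D$ be either $A$ or $\hA$, and let $X$ be a Hilbert $D$-module. Then $\theta_H(T)=1\otimes T$ is a representation of $\cM_H$ on $X\otimes_DF_H$. For finite sums $z,z'$ of elementary tensors in $X\otimes_DF$, the element $[z|z']$ given by \eqref{eq:coeff} satisfies \eqref{eq:theta}. By Lemma \ref{lem:dual} it is well defined and has norm at most $\|z\|\|z'\|$. Extending by continuity makes $X\otimes_DF$ a comodule. For $D=A$ we obtain the \emph{comparison functor}
\[
\cF_C:\cmod(A)\to\ccomod(C),\qquad X\mapsto X\otimes_AF,\quad s\mapsto s\otimes1 .
\]
Each $x\in X$ gives a morphism $\hat x:F\to X\otimes_DF$, $f\mapsto x\otimes f$, and $\hat x^*\hat x'$ is the action of $\langle x|x'\rangle$. The next lemma goes in the other direction.

\begin{lemma}\label{lem:ev}
Let $D=\hA$, or let $D=A$ and assume that $A$ acts faithfully. Let $Z$ be a comodule, and let $X\subseteq\Ad_C(F,Z)$ be a closed subspace with $XD\subseteq X$ and $X^*X\subseteq D$. If $XF_U$ is total in $Z_U$, then $x\otimes f\mapsto xf$ is a unitary isomorphism of comodules $X\otimes_DF\to Z$.
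\end{lemma}

\begin{proof}
The map preserves inner products, so its range is a closed submodule $Z_0$, and $(Z_0)_U=Z_U$ by hypothesis. Lemma \ref{lem:dini}, applied to $Z_0$, shows that $Z_0=Z$. The map intertwines $1\otimes T$ and $\theta_U(T)$ because $xT=\theta_U(T)x$ for $x\in X$.
\end{proof}

\section{Descent to the strict closure}\label{sec:closure}

\begin{theorem}\label{thm:closure}
Suppose that $F$ is countably generated over $B$. Every comodule that is countably generated over $B$ is unitarily isomorphic to $X\otimes_{\hA}F$ for some countably generated Hilbert $\hA$-module $X$. The morphisms $X\otimes_{\hA}F\to X'\otimes_{\hA}F$ are the strict limits of bounded nets $s_\lambda\otimes1$ with $s_\lambda\in\Kp(X,X')$.
\end{theorem}

The issue is to produce enough morphisms $F\to Z$. For comodules $Z$ and $W$, consider the larger space
\[
\cN(Z,W)\coloneqq\{x\in\Bd(Z_U,W_U)\mid x\,\theta^Z_U(T)=\theta^W_U(T)\,x\text{ for all }T\in\cM_U\}.
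\]
The following density theorem, and the three lemmas after it, hold for all correspondences and all comodules.

\begin{proposition}\label{prop:density}
Let $\Sigma\subseteq Z$ and $\Sigma'\subseteq W$ be countable sets. The contractions $x\in\cN(Z,W)$ with $x\Sigma\subseteq W$ and $x^*\Sigma'\subseteq Z$ are WOT dense in the unit ball of $\cN(Z,W)$.
\end{proposition}

\begin{lemma}\label{lem:total}
For every comodule $Z$, the set $\cN(F,Z)F_U$ is total in $Z_U$.
\end{lemma}

\begin{proof}
Let $\zeta\in Z_U$. Since $\theta_U$ is normal, there is a square-summable sequence $(\mu_n)$ in $F_U$ with $\langle\zeta|\theta_U(T)\zeta\rangle=\sum_n\langle\mu_n|T\mu_n\rangle$ for all $T\in\cM_U$. The map $(T\mu_n)_n\mapsto\theta_U(T)\zeta$ extends to an $\cM_U$-linear partial isometry $F_U^{\oplus\infty}\to Z_U$. Its components $x_n$ lie in $\cN(F,Z)$, and $\zeta=\sum_nx_n\mu_n$.
\end{proof}

\begin{lemma}\label{lem:allH}
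The von Neumann algebra $\cN=\cN(Z,Z)$ is contained in $\Kp(Z)^{\dual\dual}$, and its commutant is $\theta_U(\cM_U)$. For $x\in\cN$ and every representation $H$ of $B$, the operator $x_H$ commutes with $\theta_H(\cM_H)$.
\end{lemma}

\begin{proof}
The first sentence follows from (R2) and Remarks \ref{rem:comod}(c,d). For $T\in\cM_H$ and bounded $B$-linear maps $v,v':U\to H$, (R2) and \eqref{eq:natural} show that
\[
(1\otimes v)^*\big(x_H\theta_H(T)-\theta_H(T)x_H\big)(1\otimes v')
\]
is the commutator of $x$ with an element of $\theta_U(\cM_U)$, and so vanishes. The ranges of the operators $1\otimes v$ are total in $Z_H$.
\end{proof}

The main step is the next lemma.

\begin{lemma}\label{lem:closed}
Let $Z$ be a comodule, let $d\in\Kp(Z)$, and let $\mathcal S$ be the set of self-adjoint contractions in $\cN=\cN(Z,Z)$. Then
\[
P=\{\omega\in\Kp(Z)^\dual\mid\re\omega(xd)\le1\text{ for all }x\in\mathcal S\}
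\]
is weak$^*$ closed.
\end{lemma}

\begin{proof}
The set $P$ is convex. By the Krein--Smulian theorem it suffices to show that it contains the weak$^*$ limit $\omega$ of each bounded convergent net $(\omega_i)$ in $P$. Using (R1), write $\omega_i=\langle\zeta_i|\,\cdot\,\eta_i\rangle$ for bounded nets $(\zeta_i)$, $(\eta_i)$ in $Z_U$. Put $\xi_i=d\eta_i$ and $\beta_i^\pm=\frac12(\xi_i\pm\zeta_i)$.

\emph{Step 1: expressing the bound through the commutant.} The normal Hermitian functional
\[
\rho_i(x)=\langle\beta_i^+|x\beta_i^+\rangle-\langle\beta_i^-|x\beta_i^-\rangle
\]
on $\cN$ equals $\re\omega_i(xd)$ for self-adjoint $x$, so $\|\rho_i\|\le1$. As $\cN$ acts with infinite multiplicity, the Jordan decomposition of $\rho_i$ gives vectors $\alpha_i^\pm\in Z_U$ with
\[
\rho_i(x)=\langle\alpha_i^+|x\alpha_i^+\rangle-\langle\alpha_i^-|x\alpha_i^-\rangle,\qquad\|\alpha_i^+\|^2+\|\alpha_i^-\|^2\le1 .
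\]
The vectors $\gamma_i=(\beta_i^+,\alpha_i^-)$ and $\gamma_i'=(\beta_i^-,\alpha_i^+)$ in $Z_U\oplus Z_U$ therefore define the same positive functional on $\cN$. Hence there is a partial isometry $V_i\in M_2(\cN')=M_2(\theta_U(\cM_U))$ with $V_i\gamma_i=\gamma_i'$ and $V_i^*\gamma_i'=\gamma_i$.

Fix an ultrafilter containing the tails of the net. Denote Hilbert space ultrapowers by a tilde, and the class of a bounded family by dropping the index. Let $\mathcal R$ be the unital $*$-algebra of operators on $\widetilde{Z_U}$ of the form $(\theta_U(T_i))$, with $(T_i)$ bounded in $\cM_U$. Contractions lift to contractions along surjective $*$-homomorphisms, so $V\in M_2(\mathcal R)$. For $y\in\mathcal R'$, acting diagonally, we get $\langle\gamma'|y\gamma'\rangle=\langle V^*\gamma'|y\gamma\rangle=\langle\gamma|y\gamma\rangle$. Consequently every self-adjoint contraction $y\in\mathcal R'$ satisfies
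\begin{equation}\label{eq:bound}
\re\langle\zeta|y\xi\rangle=\langle\alpha^+|y\alpha^+\rangle-\langle\alpha^-|y\alpha^-\rangle\le1 .
\end{equation}

\emph{Step 2: compressing $\mathcal R$.} Let $H$ be the closed span of $B\widetilde U$. This is a nondegenerate representation of $B$. The formula $z\otimes(\mu_i)\mapsto(z\otimes\mu_i)$ defines a $\Kp(Z)$-linear isometry $j:Z_H\to\widetilde{Z_U}$, and similarly we have an $A$-linear isometry $j_F:F_H\to\widetilde{F_U}$. If $w\in Z$ and $(\nu_i)$ is bounded in $Z_U$, then $(w^*\nu_i)\in H$, because $Z=ZB$. So the range of $j$ contains $\Kp(Z)\widetilde{Z_U}$, and in particular it contains $\xi=d\eta$.

Given a bounded family $(T_i)$ in $\cM_U$, put $T=j_F^*(T_i)j_F\in\cM_H$. For $\mu,\nu\in H$ we have
\[
\langle\mu|\Phi_T(c)\nu\rangle=\lim\langle\mu_i|\Phi_{T_i}(c)\nu_i\rangle
\]
along the ultrafilter. This is immediate when $c$ is an elementary tensor, and follows for all $c\in C$ by norm approximation. Taking $c=[z|z']$ gives $j^*(\theta_U(T_i))j=\theta_H(T)$. Thus $j^*\mathcal Rj\subseteq\theta_H(\cM_H)$.

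\emph{Step 3: lifting.} Let $x\in\mathcal S$. By Step 2 and Lemma \ref{lem:allH}, the unitary $u=x_H+\sqrt{-1}\,(1-x_H^2)^{1/2}$ commutes with $j^*\mathcal Rj$. As in \cite[Theorem 1.3.1]{Arveson}, the map
\[
\sum_kr_kj\nu_k\mapsto\sum_kr_kju\nu_k\qquad(r_k\in\mathcal R,\ \nu_k\in Z_H)
\]
therefore preserves inner products. It defines a unitary on the closed span of $\mathcal RjZ_H$ that commutes with $\mathcal R$. The real part of this unitary, extended by zero, is a self-adjoint contraction $y\in\mathcal R'$ with $yj=jx_H$.

For $k\in\Kp(Z)$ we have $\omega(k)=\langle\zeta|k\eta\rangle=\langle j^*\zeta|k_Hj^*\eta\rangle$. The last expression is normal in $k$, so it also computes $\omega$ on $\Kp(Z)^{\dual\dual}$. Hence
\[
\omega(xd)=\langle\zeta|jx_Hj^*\xi\rangle=\langle\zeta|yjj^*\xi\rangle=\langle\zeta|y\xi\rangle ,
\]
and \eqref{eq:bound} shows that $\omega\in P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
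Each contraction in $\cN(Z,W)$ is a corner of a self-adjoint contraction in $\cN(Z\oplus W,Z\oplus W)$. So it is enough to show, for a single comodule $Z$ and with $\mathcal S$ as in Lemma \ref{lem:closed}, that $\{x\in\mathcal S\mid x\Sigma\subseteq Z\}$ is WOT dense in $\mathcal S$.

Fix $x_0\in\mathcal S$ and a finite set $\Omega\subseteq Z_U$. There is a $d\in\Kp(Z)$ with $\Sigma\subseteq\overline{dZ}$ and $\Omega\subseteq\overline{dZ_U}$: take $d=\sum_n2^{-n}z_nz_n^*$, where the $z_n$ are contractions in $Z$ whose span contains $\Sigma$, and such that $\Omega$ lies in the closed span of the spaces $z_nU$.

The set $\mathcal Sd\subseteq\Kp(Z)^{\dual\dual}$ is weak$^*$ compact and convex, contains $0$, and has polar $P$ in $\Kp(Z)^\dual$. So the polar of $P$ in $\Kp(Z)^{\dual\dual}$ is $\mathcal Sd$, and its polar in $\Kp(Z)$ is $\mathcal Sd\cap\Kp(Z)$. By Lemma \ref{lem:closed} and the bipolar theorem, $P$ is the polar of $\mathcal Sd\cap\Kp(Z)$. By the bipolar theorem again, $\mathcal Sd\cap\Kp(Z)$ is weak$^*$ dense in $\mathcal Sd$.

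Choose $x_\lambda\in\mathcal S$ with $x_\lambda d\in\Kp(Z)$ and $x_\lambda d\to x_0d$ weak$^*$. Then $x_\lambda\Sigma\subseteq Z$, and $x_\lambda\nu\to x_0\nu$ weakly for every $\nu\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $Z$ be a countably generated comodule. Proposition \ref{prop:density}, applied to generating sets of $F$ and $Z$, shows that $\Ad_C(F,Z)$ is WOT dense in $\cN(F,Z)$. Lemmas \ref{lem:total} and \ref{lem:ev} now give $\Ad_C(F,Z)\otimes_{\hA}F\cong Z$. Since $Z$ is countably generated, there are countably many morphisms $F\to Z$ whose ranges are total. Apply Lemma \ref{lem:ev} again to the closed $\hA$-submodule $X$ that they generate.

Let $t:X\otimes_{\hA}F\to X'\otimes_{\hA}F$ be a morphism. For $x\in X$ and $x'\in X'$ we have $(\hat x')^*t\hat x\in\hA$. Hence $(u'\otimes1)t(u\otimes1)\in\Kp(X,X')\otimes1$ for all $u\in\Kp(X)$ and $u'\in\Kp(X')$. These operators converge strictly to $t$ as $u$ and $u'$ run through approximate units. The converse is in Remarks \ref{rem:comod}(b).
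\end{proof}

\section{Descent along strictly faithful correspondences}\label{sec:main}

Recall that $F$ is \emph{strictly faithful} if \eqref{eq:sf} holds for all bounded nets in $A$. Constant nets show that $A$ then acts faithfully.

\begin{theorem}\label{thm:main}
For any $C^*$-correspondence ${}_AF_B$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $F$ is strictly faithful.
\item[\rm(b)] $\cF_C:\cmod(A)\to\ccomod(C)$ is a unitary equivalence of $C^*$-categories, and is a strict homeomorphism on the unit ball of each morphism space.
\end{enumerate}
If $F$ is countably generated over $B$, they are also equivalent to each of the following.
\begin{enumerate}
\item[\rm(c)] $\cF_C$ is an equivalence of categories.
\item[\rm(d)] $\cF_C$ is fully faithful.
\item[\rm(e)] The map $\Mult(A)\to\hA$ from the multiplier algebra is bijective, and $A$ is the only closed right ideal $J\subseteq A$ for which $JF$ is total in $F$.
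\end{enumerate}
\end{theorem}

In particular, if $F$ is strictly faithful then a Hilbert $B$-module is unitarily isomorphic to some $X\otimes_AF$ if and only if it admits a comodule structure. No countability is assumed here, of $F$ or of the modules.

We first turn strict faithfulness into an inequality. For a positive contraction $e\in A$, consider the closed left ideal $I_e=\{a\in A\mid ae=a\}$. By functional calculus the union of these ideals is dense in $A$, and $a\in I_e$ if and only if $|a|\in I_e$.

\begin{lemma}\label{lem:ineq}
$F$ is strictly faithful if and only if for every positive contraction $e\in A$ there are $f_1,\dots,f_n\in F$ such that
\begin{equation}\label{eq:ineq}
\|a\|^2\le\Big\|\sum_k\langle af_k|af_k\rangle\Big\|\qquad\text{for all }a\in I_e.
\end{equation}
If there are no such elements for a given $e$, then for every finite $\Omega\subseteq F$ and $\varepsilon>0$ there is a positive $h\in I_e$ with $\|h\|=1$ and $\|hf\|<\varepsilon$ for all $f\in\Omega$.
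\end{lemma}

\begin{proof}
For the last assertion, take $a\in I_e$ of norm one violating \eqref{eq:ineq} for the family $\varepsilon^{-1}\Omega$, and put $h=|a|$. These elements $h$ form a net violating \eqref{eq:sf}, since $he=h$. Conversely, \eqref{eq:ineq} gives $\|a_ia\|\le\sum_k\|a_iaf_k\|$ for $a\in I_e$ and $a_i\in A$, and \eqref{eq:sf} follows by density.
\end{proof}

In the next two lemmas $F$ is strictly faithful, and $e,f_1,\dots,f_n$ satisfy \eqref{eq:ineq}.

\begin{lemma}\label{lem:below}
Let $E$ be the closed span of $I_e^*F$. Then $\|g\|\le\sum_k\|f_k^\star\otimes g\|_C$ for all $g\in E$.
\end{lemma}

\begin{proof}
Assume $\|g\|=1$, and choose a unit vector $\xi\in U$ with $\|g\xi\|=1$. As $h$ ranges over the positive elements of $I_e$, the functions
\[
\psi\mapsto\sum_k\psi(\langle f_k|hf_k\rangle)-\langle g\xi|hg\xi\rangle
\]
on the quasi-state space of $B$ form a convex cone. Each is nonnegative somewhere, by \eqref{eq:ineq} with $a=h^{1/2}$. By (H2) there is a vector $\eta$ in the unit ball of $U$ such that
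\[
\|ag\xi\|^2\le\sum_k\|af_k\eta\|^2\qquad\text{for all }a\in I_e .
\]
Since $I_e$ is a left ideal, $(af_k\eta)_k\mapsto ag\xi$ is an $A$-linear contraction on an $A$-invariant subspace of $F_U^{\oplus n}$. Extending it by zero gives contractions $T_1,\dots,T_n\in\cM_U$ such that $I_e$ annihilates $\sum_kT_kf_k\eta-g\xi$. This vector is orthogonal to $I_e^*F_U$, and hence to $g\xi$. Therefore
\[
1=\sum_k\langle T_kf_k\eta|g\xi\rangle=\sum_k\langle\eta|\Phi_{T_k^*}(f_k^\star\otimes g)\xi\rangle\le\sum_k\|f_k^\star\otimes g\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:regular}
Let $a\in I_e$.
\begin{enumerate}[\rm(a)]
\item If $m\in A''$ and $maf_k\in F$ for all $k$, then $ma\in A$.
\item Let $Z$ be a comodule, and let $x=x_0a$ with $x_0\in\cN(F,Z)$. If $xf_k\in Z$ for all $k$, then $x\in\Ad_C(F,Z)$ and $x^*x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $a_\lambda\in A$ converging to $m$ in the WOT. By (R1), $a_\lambda af_k\to maf_k$ weakly in $F$. By \eqref{eq:ineq} and (H1), the net $a_\lambda a$ converges weakly in $I_e$. Its limit must be its WOT limit $ma$.

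(b) We first show that $x^*Z\subseteq F$. By Lemma \ref{lem:allH} for $F\oplus Z$, the operator $x_0^*$ is a WOT limit of operators $t_\lambda\in\Kp(Z,F)$. Given $z\in Z$, put $g_\lambda=a^*t_\lambda z\in E$, so that $g_\lambda\to x^*z$ in the WOT. For every $T\in\cM_U$ we have, in the WOT,
\[
\Phi_T(f_k^\star\otimes g_\lambda)=f_k^*Tg_\lambda\longrightarrow f_k^*Tx^*z=(xf_k)^*\theta_U(T)z=\Phi_T([xf_k|z]).
\]
By Lemma \ref{lem:dual}, $f_k^\star\otimes g_\lambda$ converges weakly in $C$. By Lemma \ref{lem:below} and (H1), $g_\lambda$ converges weakly in $E$. Hence $x^*z\in F$.

Next, $x^*x_0\in\cM_U'=A''$ and $x^*x_0af_k=x^*(xf_k)\in F$, so part (a) gives $x^*x\in A$. Finally, for $f\in F$ the operator $y=xf$ satisfies $y^*y=\langle f|x^*xf\rangle\in B$ and $y^*z=\langle f|x^*z\rangle\in B$. Lemma \ref{lem:dini} gives $xF\subseteq Z$, so $x$ is adjointable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(a)$\Leftrightarrow$(b)}]
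Assume (a). Lemma \ref{lem:regular}(a) gives $\hA I_e\subseteq A$ for every $e$, so $A$ is an ideal in $\hA$. For each comodule $Z$, the submodule
\[
\cG(Z)\coloneqq\{x\in\Ad_C(F,Z)\mid x^*x\in A\}=\Ad_C(F,Z)A
\]
of the Hilbert $\hA$-module $\Ad_C(F,Z)$ is therefore a Hilbert $A$-module. Composition with morphisms makes $\cG$ a $*$-functor $\ccomod(C)\to\cmod(A)$.

Let $a\in I_e$. By Proposition \ref{prop:density} with $\Sigma=\{af_1,\dots,af_n\}$ and $\Sigma'=\emptyset$, and by Lemma \ref{lem:regular}(b), the WOT closure of $\cG(Z)$ contains $\cN(F,Z)a$. Such elements $a$ are dense in $A$, so Lemma \ref{lem:total} shows that $\cG(Z)F_U$ is total in $Z_U$. Lemma \ref{lem:ev} gives a natural unitary isomorphism $\cF_C\cG(Z)\to Z$.

For $X\in\cmod(A)$, the map $x\mapsto\hat x$ is a natural $A$-linear map $X\to\cG\cF_C(X)$ that preserves inner products. Its range $X_0$ is closed. Let $t\in\cG\cF_C(X)$, and let $(u_\lambda)$ be an approximate unit for $\Kp(X)$. Since $\hat x^*t\in A$ for all $x\in X$, we have $(u_\lambda\otimes1)t\in X_0$. The bounded net
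\begin{equation}\label{eq:net}
a_\lambda=t^*(1-u_\lambda\otimes1)t\in A
\end{equation}
tends to zero pointwise on $F$. By \eqref{eq:sf},
\[
\|ta-(u_\lambda\otimes1)ta\|^2\le\|a^*a_\lambda a\|\to0\qquad(a\in A).
\]
Thus $tA\subseteq X_0$, and so $t\in X_0$. This proves that $\cF_C$ is a unitary equivalence with inverse $\cG$.

The map $s\mapsto s\otimes1$ is clearly strictly continuous on bounded sets. Conversely, suppose that $(s_i)$ is bounded and $s_i\otimes1\to0$ strictly. Fix $x$ and put $a_i=\langle s_ix|s_ix\rangle^{1/2}$. Then $\|a_if\|=\|s_ix\otimes f\|\to0$ for $f\in F$, so $\|s_i(xa)\|=\|a_ia\|\to0$ for $a\in A$. The same applies to $s_i^*$. Hence $s_i\to0$ strictly, which proves (b).

Now assume (b), and let $(a_i)$ be a bounded net in $A$ tending to zero pointwise on $F$. Then $a_i^*a_i\to0$ strictly on $F\cong\cF_C(A)$, and hence strictly on $A$. This gives (a).
\end{proof}

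\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(a)}]
Countability is used only in the last implication, and the first two are trivial.

Assume (d). Applied to the endomorphisms of $A$, this gives $\Mult(A)\cong\hA$. If $JF$ is total, then multiplication $J\otimes_AF\to F$ is a unitary morphism of comodules. It is therefore induced by a unitary $s:J\to A$. We have $s(a)f=af$ for all $a\in J$ and $f\in F$, so $s$ is the inclusion and $J=A$.

Assume (e), identify $\Mult(A)$ with $\hA$, and let $g_1,g_2,\dots$ generate $F$. Suppose that (a) fails. By Lemma \ref{lem:ineq} there is an $e$ for which we can choose inductively positive elements $h_n\in I_e$ such that, writing $s_n=1+h_1+\dots+h_n$ and $r_n=s_n^{-1}$,
\[
\|h_n\|=n,\qquad\|h_ng_k\|\le2^{-n},\qquad\|h_nr_{n-1}g_k\|\le2^{-n}\qquad(k\le n).
\]
The $r_n$ form a decreasing sequence of positive contractions in $\Mult(A)$. Since $r_{n-1}-r_n=r_nh_nr_{n-1}$, they converge at each $g_k$, and hence strictly on $F$. Their limit $r$ lies in $\hA=\Mult(A)$. For each $k$ the sequence $s_ng_k$ also converges, and $r$ maps its limit to $g_k$. Thus $rF$ is dense in $F$, and (e) gives $\overline{rA}=A$.

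On the other hand, $0\le r\le r_n\le(1+h_n)^{-1}$. Choose states $\varphi_n$ of $A$ with $\varphi_n(h_n)=n$. The GNS vector of $\varphi_n$ is an eigenvector of $h_n$ with eigenvalue $n$, and it is fixed by $e$ because $eh_n=h_n$. So $\varphi_n(e)=1$ and $\varphi_n(ere)\le(n+1)^{-1}$. A weak$^*$ cluster point $\varphi$ of this sequence is a state with $\varphi(e)=1$ and $\varphi(ere)=0$. Its GNS vector is fixed by $e$, and hence annihilated by $r$. So $\varphi$ vanishes on $\overline{rA}=A$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Actions by compact operators}\label{subsec:compact}

Suppose that $A$ acts faithfully on $F$ by compact operators. We recall the definitions of \cite{Crisp}. The inclusion $\eta:A\to\Kp(F)\cong F\otimes^{\h}_BF^\star$ gives a coproduct $\delta(f^\star\otimes ag)=f^\star\otimes\eta(a)\otimes g$ on $C$, with counit $\epsilon(f^\star\otimes g)=\langle f|g\rangle$. A comodule in the sense of \cite[Definition 5.1]{Crisp} is a Hilbert $B$-module $Z$ with a completely contractive, $B$-linear, coassociative and counital map $\delta_Z:Z\to Z\otimes^{\h}_BC$, whose coefficients
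\[
[z|z']\coloneqq(z^*\otimes\id_C)\,\delta_Z(z')\in C
\]
satisfy the Hermitian condition $[z|z']^*=[z'|z]$. Here $(f^\star\otimes g)^*=g^\star\otimes f$. The morphisms are the adjointable maps that intertwine the coactions.

\begin{corollary}
If $A$ acts faithfully by compact operators, then passing to coefficients identifies Crisp's category of Hilbert $C^*$-comodules with $\ccomod(C)$, and his comparison functor with $\cF_C$. This functor is a unitary equivalence, whether or not there is a weak expectation $\Kp(F)\to A^{\dual\dual}$.
\end{corollary}

\begin{proof}
Let $(Z,\delta_Z)$ be as above. Give Hilbert spaces their column structure, so that $Z\otimes^{\h}_BH=Z_H$ \cite[8.2.11]{BLM}. For $T\in\cM_H$ define
\[
T^\flat=(\epsilon\otimes\id_H)(\id_{F^\star}\otimes T):C\otimes^{\h}_BH\to H,\qquad
\theta_H(T)=(\id_Z\otimes T^\flat)(\delta_Z\otimes\id_H).
\]
We have $T^\flat(c\otimes\xi)=\Phi_T(c)\xi$, so \eqref{eq:theta} holds. The counit law gives $\theta_H(1)=1$. The Hermitian condition gives $\theta_H(T)^*=\theta_H(T^*)$, because $\Phi_T(c)^*=\Phi_{T^*}(c^*)$.

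Since $T$ commutes with $A$, the formula for $\delta$ gives $(\id_C\otimes T^\flat)(\delta\otimes\id_H)=\id_{F^\star}\otimes T$. Using coassociativity, we obtain
\[
\begin{aligned}
\theta_H(S)\theta_H(T)&=(\id_Z\otimes S^\flat)(\id_Z\otimes\id_C\otimes T^\flat)(\delta_Z\otimes\id_C\otimes\id_H)(\delta_Z\otimes\id_H)\\
&=(\id_Z\otimes S^\flat)(\id_Z\otimes\id_C\otimes T^\flat)(\id_Z\otimes\delta\otimes\id_H)(\delta_Z\otimes\id_H)\\
&=\theta_H(ST).
\end{aligned}
\]
So $Z$ is an object of $\ccomod(C)$.

The maps $z^*\otimes\id_C$ separate the points of $Z\otimes^{\h}_BC$ (see \cite[proof of Lemma 5.3]{Crisp}). Hence the coefficients determine $\delta_Z$, and the two notions of morphism agree. Crisp's category is thus a full subcategory of $\ccomod(C)$, closed under unitary isomorphism. His coaction on $X\otimes_AF$ has coefficients \eqref{eq:coeff}, by \cite[proof of Lemma 5.5]{Crisp}, so this subcategory contains the image of $\cF_C$.

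Finally, if a bounded net $(a_i)$ tends to zero pointwise on $F$, then $a_ik\to0$ for every compact $k$. So $F$ is strictly faithful, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Maps of locally compact spaces}

A continuous map $p:N\to M$ of locally compact Hausdorff spaces makes $F=B=C_0(N)$ a correspondence from $A=C_0(M)$. The map is \emph{compact-covering} if every compact subset of $M$ is contained in the image of a compact subset of $N$. Proper surjections and open surjections both have this property.

\begin{corollary}\label{cor:spaces}
$F$ is strictly faithful if and only if $p$ is compact-covering. In that case $\cF_C$ is a unitary equivalence. Conversely, if $N$ is $\sigma$-compact and $\cF_C$ is fully faithful, then $p$ is compact-covering.
\end{corollary}

\begin{proof}
Condition \eqref{eq:sf} says that a bounded net tending to zero uniformly on $p(K)$, for every compact $K\subseteq N$, does so on all compact subsets of $M$. This is clear if $p$ is compact-covering. If a compact set $K_0\subseteq M$ lies in no $p(K)$, choose functions $a_K$ of norm one that vanish on $p(K)$ and equal $1$ somewhere on $K_0$. They form a net violating \eqref{eq:sf}. Now apply Theorem \ref{thm:main}.
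\end{proof}

We next show that (c) does not imply (a) in Theorem \ref{thm:main} for general $F$. Let $\Gamma$ be a discrete set of cardinality $\aleph_\omega$, and let $M=\Gamma\cup\{\infty\}$ be its one-point compactification. Call $S\subseteq\Gamma$ \emph{small} if $|S|<\aleph_\omega$. Let $N$ be the topological disjoint union of the compact sets $S^+=S\cup\{\infty\}$ over all small $S$, and let $p:N\to M$ be the obvious map.

\begin{proposition}\label{prop:aleph}
For this map $\cF_C$ is a unitary equivalence, but $F$ is not strictly faithful.
\end{proposition}

\begin{proof}
Finitely many small sets cannot cover $\Gamma$, so $p$ is not compact-covering.

Let $Z$ be a comodule, viewed as a continuous field of Hilbert spaces over $N$, and take $H=\ell^2(N)$. The von Neumann algebra $\cM_H$ is generated by the matrix units $e_{nn'}$ with $p(n)=p(n')$. By Remarks \ref{rem:comod}(d), $\theta_H(e_{nn})$ is the projection onto the fibre at $n$. So the operators $\theta_H(e_{nn'})$ identify all the fibres over $p^{-1}(m)$ with one Hilbert space $Z_m$. With these identifications,
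\begin{equation}\label{eq:cts}
(n,n')\mapsto\langle z(n)|z'(n')\rangle\ \text{ is continuous on }N\times_MN\qquad(z,z'\in Z),
\end{equation}
as one sees from \eqref{eq:theta} on approximating $[z|z']$ by sums of elementary tensors.

Every Radon measure on $N$ is atomic, so $U$ is a direct sum of characters. By \eqref{eq:natural}, an adjointable map is therefore a morphism as soon as it intertwines the representations $\theta_H$. Thus $\Ad_C(F,Z)$ consists of the bounded families $x(m)\in Z_m$ that restrict to a continuous section over every $S^+$. Scalar functions that are continuous on every countable $S^+$ are continuous on $M$. Hence boundedness is automatic, and $\hA=A$.

We claim that every $v\in Z_m$ is a value of such a family. For $m\in\Gamma$, extend by zero. For $m=\infty$, choose for each small $S$ a continuous section $z_S$ over $S^+$ with $z_S(\infty)=v$. Write $x\sim_Sx'$ if $\|x(\cdot)-x'(\cdot)\|\in c_0(S)$. By \eqref{eq:cts} we have $z_S\sim_{S\cap S'}z_{S'}$. We need a family $x$ on $\Gamma$ with $x\sim_Sz_S$ for all small $S$.

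Partition $\Gamma$ into small sets $S_1,S_2,\dots$, and let $y$ equal $z_{S_k}$ on $S_k$. For each small $S$, the difference $z_S-y$ has countable support in each $S\cap S_k$, and so in $S$. Call a countable set $E\subseteq\Gamma$ \emph{bad} if $z_E\not\sim_Ey$, and take a maximal family of disjoint bad sets. This family is countable. Otherwise the union $S$ of $\aleph_1$ of its members would be small, and $z_S-y$ would be nonzero somewhere on each of them.

Let $E_0$ be the union of the family. Put $x=z_{E_0}$ on $E_0$, and $x=y$ on $\Gamma\setminus E_0$. For small $S$ we have $x\sim_{S\cap E_0}z_S$. On $S\setminus E_0$ the difference $x-z_S$ has countable support $E$, which is not bad by maximality. So $x\sim_Ez_E\sim_Ez_S$, and the claim follows.

Lemma \ref{lem:ev} now gives $\cF_C\cG(Z)\cong Z$, where $\cG=\Ad_C(F,\,\cdot\,)$. The proof that $X\cong\cG\cF_C(X)$ is the same as in Theorem \ref{thm:main}: for an increasing approximate unit the net \eqref{eq:net} decreases to zero pointwise on $M$, and hence uniformly by Dini's theorem.
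\end{proof}

\subsection{The field of GNS representations}

Let $A$ be any $C^*$-algebra, with quasi-state space $Q$. Let $F$ be the separated completion of the algebraic tensor product $A\otimes C(Q)$ for the inner product
\[
\langle a\otimes b\,|\,a'\otimes b'\rangle(\varphi)=\overline{b(\varphi)}\,\varphi(a^*a')\,b'(\varphi).
\]
This is a correspondence from $A$ to $C(Q)$ whose fibres are the GNS representations. It is strictly faithful, since $\|a\otimes1\|=\|a\|$. Theorem \ref{thm:main} gives a counterpart for modules of the duality of \cite{Takesaki,Bichteler}.

\begin{corollary}
For every $C^*$-algebra $A$, the category $\cmod(A)$ is unitarily equivalent to the category of continuous fields of Hilbert spaces over $Q$ equipped with a comodule structure over $F^\star\otimes^{\h}_AF$.\qed
\end{corollary}

By contrast, a $C^*$-algebra that acts faithfully by compact operators on a Hilbert module over a commutative algebra must be liminal.

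\subsection{Representations and Fourier algebras}

Let $B=\C$, so that $F$ is a Hilbert space. Then $C$ is the predual of $A'$ \cite[Section 6.2]{Crisp}, the comodules are the normal representations of $A'$, and $\hA=A''$. For the regular representation of $C^*_r(G)$, where $G$ is a locally compact group, $C$ is the Fourier algebra $A(G)$. Crisp treats compact groups and raises the problem of extending his equivalence to other groups. For Hilbert modules we obtain the following answer.

\begin{corollary}
For $B=\C$, the functor $\cF_C$ is an equivalence if and only if the representation is faithful and $A$ is isomorphic to a $c_0$-sum of algebras $\Kp(H_\alpha)$. In particular $\cmod(C^*_r(G))\to\ccomod(A(G))$ is an equivalence if and only if $G$ is compact.
\end{corollary}

\begin{proof}
In such a $c_0$-sum the minimal projections $q$ are total. If the representation is faithful, choose a unit vector $f\in qF$. Then $\|aq\|=\|af\|$ for all $a\in A$, which gives \eqref{eq:sf}.

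Conversely, if $\cF_C$ is an equivalence then condition (e) of Theorem \ref{thm:main} holds, since that implication did not use countability. For a closed right ideal $J$, the projection $q$ onto the closed span of $JF$ lies in $A''=\Mult(A)$. By (e) we have $J+(1-q)A=A$, so $J=qA$. Thus every closed right ideal is a right annihilator. This means that $A$ is a dual $C^*$-algebra, and so a $c_0$-sum of the stated kind \cite[4.7.20]{Dixmier}.

These $c_0$-sums are exactly the $C^*$-algebras that are ideals in their biduals, and $C^*_r(G)$ has this property if and only if $G$ is compact \cite{Runde}.
\end{proof}

\subsection{Comodules that do not descend}

Our last two examples show that both countability assumptions in Theorem \ref{thm:closure} are needed.

\begin{example}[$F$ is not countably generated]
Let $N=([0,\omega_1]\times[0,\omega])\setminus\{(\omega_1,\omega)\}$ be the Tychonoff plank. Its edges $P_1=\{\omega_1\}\times[0,\omega)$ and $P_2=[0,\omega_1)\times\{\omega\}$ are disjoint closed sets that no continuous function separates. Take $F=B=C_0(N)$ and $A=C_0(N\setminus P_1)+\C1$.

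The module $Z=C_0(N\setminus P_2)$ is countably generated. In any representation $H$ of $B$ the spectral projection of $P_2$ lies in $A''$, so $Z_H$ reduces $\cM_H$. Thus $Z$ is a comodule, with $[z|z']=z^\star\otimes z'$. The elements of $\hA$ are continuous functions that are constant on $P_1$. If $Z\cong X\otimes_{\hA}F$, then comparing fibres shows that some $\langle x|x\rangle$ is nonzero on $P_1$ and zero on $P_2$, which is impossible.
\end{example}

\begin{example}[The comodule is not countably generated]
Let $B=C(\N\cup\{\infty\})$, and let $F$ be the module of convergent sequences in $\ell^2$. It is generated by the constant sequences given by the basis vectors $e_k$. Let $A=c_0(\N,\Kp(\ell^2))+\C1$. For a representation $H=\bigoplus_{n\le\infty}H_n$ of $B$, an element of $\cM_H$ is a bounded family consisting of operators $1\otimes T_n$ on $\ell^2\otimes H_n$ for $n<\infty$, and an arbitrary operator $T_\infty$ on $\ell^2\otimes H_\infty$.

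Among the infinite subsets of $\N\times\N$ that are graphs of injective partial functions, choose an infinite maximal family $\mathcal A$ with pairwise finite intersections. For $G\in\mathcal A$ define a sequence $z_G$ in $\ell^2\oplus\ell^2(\mathcal A)$ by $z_G(n)=e_k$ if $(n,k)\in G$, and $z_G(n)=e_G$ if there is no such $k$. The $e_k$ and $z_G$ are sequences of unit vectors, any two of which are eventually orthogonal. They therefore generate a Hilbert $B$-module $Z$, and give an orthonormal basis of its fibre $Z_\infty$. Identify $Z_\infty$ with a tensor product $L\otimes\ell^2$ in such a way that $e_k=l_0\otimes e_k$ for a unit vector $l_0\in L$.

Let $\theta_H(T)$ act by $1\otimes T_n$ on $Z_n\otimes H_n$ for $n<\infty$, and by $1_L\otimes T_\infty$ on $Z_\infty\otimes H_\infty$. This makes $Z$ a comodule. Indeed, write $z(\infty)=\sum_jl_j\otimes\alpha_j$ and $z'(\infty)=\sum_jl_j\otimes\beta_j$ with the $l_j$ orthonormal. Then \eqref{eq:theta} holds with
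\[
[z|z']=\sum_j\alpha_j^\star\otimes\beta_j+e_1^\star\otimes e_1b,\qquad b=\langle z|z'\rangle-\langle z(\infty)|z'(\infty)\rangle1 .
\]

At $\infty$, a morphism $t:F\to Z$ has the form $\alpha\mapsto l\otimes\alpha$ for some $l\in L$. Suppose that $\kappa=|\langle l_0|l\rangle|$ is nonzero. Then there are $n_1<n_2<\cdots$ with $|\langle e_k|t(n_k)e_k\rangle|>\kappa/2$. By maximality some $G\in\mathcal A$ contains $(n_k,k)$ for infinitely many $k$. For those $k$ we have $|\langle(t^*z_G)(n_k)|e_k\rangle|>\kappa/2$, which is impossible because $t^*z_G$ is a convergent sequence in $\ell^2$.

So the ranges of all morphisms $F\to Z$ are orthogonal at $\infty$ to $l_0\otimes\ell^2$. Consequently $Z$ is not isomorphic to any comodule $X\otimes_{\hA}F$.
\end{example}

\end{document}
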